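\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\area}{\operatorname{area}}

\title[An elementary proof of domination]
{An elementary proof of domination for flows with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Araujo, Arbieto and Salgado:
  over a compact invariant set of a $C^1$ vector field, a continuous
  invariant splitting into a uniformly contracted and a sectionally
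  expanding subbundle is dominated as soon as it is dominated at the
  singularities. The proof uses no ergodic theory, only compactness
  and a bound for the area of a parallelogram.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Uniform hyperbolicity, as laid out by Smale \cite{Sm}, does not cover
invariant sets of flows in which regular orbits accumulate on an
equilibrium, such as the Lorenz attractor. The notions of singular
hyperbolicity \cite{MPP} and sectional hyperbolicity \cite{MM} were
introduced to treat these sets; see \cite{AP,BDV} for general
accounts. They keep a uniformly contracted subbundle, ask for
expansion of volume or area along a complementary one, and tie the two
subbundles together by the following condition.

\begin{definition}\label{def:dom}
  Let $X_t$ be the flow of a vector field $X$, and let $\Lambda$ be a
  compact set with $X_t(\Lambda)=\Lambda$ for all $t\in\R$. A
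  continuous $DX_t$-invariant splitting $T_\Lambda M=E\oplus F$ into
  nonzero subbundles is \emph{dominated} if, for some $K,\gamma>0$,
  \begin{align}\label{eq:dom}
    \|DX_t|_{E_x}\|\cdot\|DX_{-t}|_{F_{X_t(x)}}\|<Ke^{-\gamma t},
    \qquad x\in\Lambda,\quad t>0.
  \end{align}
\end{definition}

Domination has been characterized by means of singular values
\cite{BG}, fields of quadratic forms \cite{AS13} and exterior powers
\cite{AS15}. Araujo, Arbieto and Salgado \cite[Theorem A]{AAS}
discovered that, in the definition of sectional hyperbolicity, it is
enough to require \eqref{eq:dom} at the singularities. Their proof,
the only earlier one known to us, compares the Lyapunov exponents of
$E$ and $F$ for all invariant measures. Salgado \cite{Sa} later
formulated this comparison as a general criterion for domination.

Our aim is to prove the theorem of \cite{AAS} directly from the
definitions. In Section~\ref{sec:statements} we state it, together
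with a variant given by the same argument, and compare our proof with
earlier work. Section~\ref{sec:proof} contains the proofs, which rely
on none of the works cited.

\section{Statements of the results}
\label{sec:statements}

Throughout, $X$ is a $C^1$ vector field on a compact Riemannian
manifold $M$, pointing inwards along the boundary if there is one, and
$\Lambda$ is a compact invariant set. The \emph{singularities} of $X$
are its zeros, and they form the set $\sing(X)$. Both subbundles of a
splitting are always understood to be nonzero.

An invariant subbundle $E$ of $T_\Lambda M$ is \emph{uniformly
  contracted} if there are $C,\lambda>0$ with
$\|DX_t|_{E_x}\|\le Ce^{-\lambda t}$ for all $x\in\Lambda$ and
$t\ge0$. An invariant subbundle $F$ of constant dimension at least two
is \emph{sectionally expanding} if there are $c,\lambda>0$ with
$|\det(DX_t|_L)|>ce^{\lambda t}$ for all $x\in\Lambda$, all planes
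$L\subset F_x$ and all $t>0$. Here $|\det(DX_t|_L)|$ is the factor by
which $DX_t$ multiplies areas in $L$.

\begin{maintheorem}[Araujo, Arbieto and Salgado]\label{thm:main}
  Let $T_\Lambda M=E\oplus F$ be a continuous $DX_t$-invariant
  splitting, with $E$ uniformly contracted and $F$ sectionally
  expanding. If there are $C,\lambda>0$ such that
  \begin{align}\label{eq:sing}
    \|DX_t|_{E_\sigma}\|\cdot\|DX_{-t}|_{F_\sigma}\|<Ce^{-\lambda t},
    \qquad \sigma\in\Lambda\cap\sing(X),\quad t\ge0,
  \end{align}
  then the splitting is dominated over $\Lambda$.
\end{maintheorem}

The statement in \cite{AAS} also assumes that the singularities in
$\Lambda$ are hyperbolic. We do not need them to be hyperbolic, or
even isolated. On the other hand, \eqref{eq:sing} cannot be removed.

\begin{example}[{cf.\ \cite[Example 1]{AAS}}]
  Let $\Lambda$ be a single singularity $\sigma$ with
  $DX(\sigma)=\operatorname{diag}(-1,-2,3)$. Take for $E$ the first
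  axis and for $F$ the plane of the other two. Lengths in $E$ are
  multiplied by $e^{-t}$ and areas in $F$ by $e^{t}$, but the left
  side of \eqref{eq:dom} equals $e^{t}$.
\end{example}

Our proof uses little of the sectional expansion, and applies equally
to the weaker expansion that defines the asymptotically
sectional-hyperbolic sets of Morales and San Mart\'in \cite{MS}; see
also \cite{APRV}.

\begin{corollary}\label{cor:ash}
  Theorem~\ref{thm:main} remains true if sectional expansion of $F$ is
  replaced by the condition
  \begin{align}\label{eq:weak}
    \limsup_{t\to+\infty}|\det(DX_t|_L)|>0
  \end{align}
  for every $x\in\Lambda$ whose forward orbit does not converge to the
  set $\sing(X)$ and every plane $L\subset F_x$.
\end{corollary}

\subsection{Single orbits versus invariant measures}

The proof in \cite{AAS} has three stages. An estimate on angles shows
that $X$ is tangent to $F$. The Multiplicative Ergodic Theorem of
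Oseledets, with its control of the angles between Lyapunov subspaces,
then gives a gap between the exponents of $E$ and $F$ almost
everywhere for each invariant measure. Finally, a uniform version of
the Subadditive Ergodic Theorem \cite[Proposition 3.4]{Ar} converts
this gap into \eqref{eq:dom}.

We use none of these three results. Instead of the operator norms in
\eqref{eq:dom}, which are only submultiplicative, we follow the ratio
of the lengths of one vector of $E$ and one vector of $F$, which is
exactly multiplicative. By compactness, it suffices that each such
ratio drop below $1/2$ \emph{once}, at a time that may depend on the
two vectors. So no growth rate has to be computed. If the ratio never
drops, the vector of $F$ tends to zero. We show that this forces the
orbit towards the singularities, where \eqref{eq:sing} makes the ratio
drop after all.

Several ingredients have earlier sources. The idea of testing
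sectional expansion on a plane through the flow direction is taken
from \cite{AAS}. The final compactness step is classical, in the
spirit of Fenichel's Uniformity Lemma \cite{Fe}, and we include its
proof. The closest argument we know is that of Bonatti, Gan and Yang
\cite[Section 3]{BGY}, who go in the opposite direction and deduce
contraction of $E$ from domination. They too distinguish the orbits
that converge to $\sing(X)$, find one good time for each point, and
conclude by compactness.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ash}}
\label{sec:proof}

We assume the hypotheses of Theorem~\ref{thm:main}. For $x\in\Lambda$
and $w\in T_xM$ we write $x_t=X_t(x)$ and $w_t=DX_t(x)w$, and we
recall that $DX_t(x)X(x)=X(x_t)$. All limits are taken as
$t\to+\infty$.

\begin{lemma}\label{le:area}
  If $\|v_t\|\to0$ for some nonzero $v\in F_x$, then
  $\|X(x_t)\|\to0$.
\end{lemma}

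\begin{proof}
  Write $X(x)=a+b$ with $a\in E_x$ and $b\in F_x$, so that
  $X(x_t)=a_t+b_t$. Since $\|a_t\|\to0$ and $X$ is bounded on
  $\Lambda$, the length $\|b_t\|$ is bounded for $t\ge0$. If $v$ and
  $b$ spanned a plane $L\subset F_x$, then comparing areas of
  parallelograms would give
  \begin{align}\label{eq:area}
    |\det(DX_t|_L)|=\frac{\area(v_t,b_t)}{\area(v,b)}
    \le\frac{\|v_t\|\,\|b_t\|}{\area(v,b)}\longrightarrow0,
  \end{align}
  contrary to sectional expansion. Hence $b$ is a multiple of $v$,
  possibly zero. Thus $\|b_t\|\to0$, and so $\|X(x_t)\|\to0$.
\end{proof}

Since $\Lambda$ is compact and the splitting is continuous, the space
\[
  P=\{(x,u,v):\ x\in\Lambda,\ u\in E_x,\ v\in F_x,\ \|u\|=\|v\|=1\}
\]
is compact. For $p=(x,u,v)\in P$ we put
\[
  r_t(p)=\frac{\|u_t\|}{\|v_t\|}
  \qquad\text{and}\qquad
  p_t=\Big(x_t,\frac{u_t}{\|u_t\|},\frac{v_t}{\|v_t\|}\Big)\in P.
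\]
The function $r_t(p)$ is positive, continuous in $(t,p)$, and satisfies
\begin{align}\label{eq:mult}
  r_{s+t}(p)=r_s(p)\,r_t(p_s).
\end{align}
The left side of \eqref{eq:dom} is the maximum of $r_t$ over the
elements of $P$ with base point $x$.

\begin{lemma}\label{le:once}
  For each $p\in P$ there is $t>0$ such that $r_t(p)<1/2$.
\end{lemma}

\begin{proof}
  Suppose that $p=(x,u,v)$ has $r_t(p)\ge1/2$ for all $t>0$. Then
  $\|v_t\|\le2\|u_t\|\to0$, and Lemma~\ref{le:area} gives
  $\|X(x_t)\|\to0$.

  By \eqref{eq:sing} there is $\tau>0$ such that no element of the
  compact set $B=\{q\in P: r_\tau(q)\ge1/2\}$ has a singularity as its
  base point. So $\|X\|$ is bounded away from zero on the base points
  of $B$, and there is $t_0>0$ with $p_t\notin B$ for all $t\ge t_0$.
  Now \eqref{eq:mult} gives $r_{t_0+n\tau}(p)\le2^{-n}r_{t_0}(p)$ for
  every integer $n\ge0$, which is a contradiction for large $n$.
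\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{le:once}, the open sets $\{r_s<1/2\}$ with $s>0$ cover
  $P$. Taking a finite subcover, we find $T>0$ such that each $p\in P$
  has $r_s(p)<1/2$ for some $s\in(0,T]$. Put $g(t,p)=2^{t/T}r_t(p)$.
  For $t>T$ and this choice of $s$, identity \eqref{eq:mult} gives
  \[
    g(t,p)=2^{s/T}r_s(p)\cdot g(t-s,p_s)<g(t-s,p_s).
  \]
  Hence, for every $S\ge T$, the maximum of $g$ on the compact set
  $[0,S]\times P$ is attained in $[0,T]\times P$. Choosing
  $K>\max_{[0,T]\times P}g$, we obtain $r_t(p)<K\,2^{-t/T}$ for all
  $t\ge0$ and $p\in P$. This is \eqref{eq:dom} with
  $\gamma=(\log2)/T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ash}]
  Sectional expansion was used only to exclude \eqref{eq:area} in
  Lemma~\ref{le:area}. If the forward orbit of $x$ converges to
  $\sing(X)$, the conclusion of that lemma holds by continuity of $X$.
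  For every other $x$, \eqref{eq:area} is excluded by \eqref{eq:weak}.
\end{proof}

\end{document}
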